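\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Optimal local limit theorems, zero-free sectors, and
graph-counting polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a random variable of variance $\sigma^2$ whose generating
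function is a polynomial $P$ of degree $N$. If $P$ has no zeros in a fixed
disc about $1$, we prove a central limit theorem with the optimal error
$O(\sigma^{-1}\log(2+N/\sigma^2))$. If $P$ has no zeros in a fixed sector
about the positive axis and its coefficients are log-concave, we prove a
local central limit theorem (LCLT) with the optimal error $O(\sigma^{-2})$.
We then verify both of the latter hypotheses for the polynomial counting,
by number of edges, the subgraphs of an arbitrary graph whose degrees lie
in prescribed intervals of width at most $k$. This polynomial has no zeros
in the sector $|\arg z|<\pi/(2k+3)$, and its coefficients are log-concave,
as conjectured by Wagner. The number of edges of a random such subgraph
therefore satisfies an LCLT with error $O(k/\sigma^2)$, uniformly in the
graph and the fugacity.
\end{abstract}

\section{Introduction}\label{intro}

We are concerned with Gaussian approximation for a random variable $X$ with
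distribution
\begin{equation}\label{Xdef}
 w_m:=\Prob\{X=m\}=\frac{p_mz_0^m}{P(z_0)},\qquad
 P(z)=\sum_{m=0}^Np_mz^m,
\end{equation}
where $p_m\ge0$ and the fugacity $z_0$ is positive. We write $\mu$ and
$\sigma^2$ for the mean and variance of $X$, assume $\sigma>0$, and put
$p_m=w_m=0$ for $m\notin[0,N]$. Let $F$ be the distribution function of
$(X-\mu)/\sigma$ and $\Phi$ the standard normal one. A family of such
variables satisfies a central limit theorem (CLT) if $\sup|F-\Phi|\to0$.
It satisfies a local CLT (LCLT) if also $\sigma\Err\to0$, where
\begin{equation}\label{Edef}
 \Err:=\sup_{m\in\Z}|w_m-\gamma(m)|,\qquad
 \gamma(m):=\frac{e^{-(m-\mu)^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma}.
\end{equation}
Since $X$ is an integer, both properties require $\sigma\to\infty$.

The main examples come from a finite graph $G=(V,E)$ with a set $C(v)$ of
permitted degrees at each vertex. A subgraph $M\subset E$ is
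\emph{admissible} if its degrees satisfy $d_M(v)\in C(v)$ for all $v$. The
\emph{graph-counting polynomial} has as its coefficient $p_m$ the number of
admissible subgraphs with $m$ edges. The choice $C(v)=\{0,1\}$ gives
matchings, and $C(v)=\{0,1,2\}$ gives unbranched subgraphs. We shall allow
each $C(v)$ to be any interval of integers, and call $\max C(v)-\min C(v)$
its \emph{width}.

Lebowitz, Pittel, Ruelle and Speer \cite{LPRS} proved a CLT when $P$ has no
zeros in a disc about $z_0$ and $\sigma\gg N^{1/3}$. Their LCLT
\cite[Theorem 3.7]{LPRS} requires all zeros to lie in the left half plane
and, in a quantitative sense, away from the imaginary axis. They applied it
to unbranched subgraphs, with a restriction on the growth of the maximum
degree, and to certain bipartite examples. For $C(v)=\{0,\dots,k_v\}$ with
$k_v\le4$ and bounded degrees they obtained a CLT. Michelen and
Sahasrabudhe \cite{MS} later showed that $\sup|F-\Phi|$ is
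$O(\log N/\delta\sigma)$ for a zero-free disc of relative radius $\delta$,
and $O(1/\delta\sigma)$ for a zero-free sector of half-angle $\delta$.
Eremenko and Fryntov \cite{EF} gave a short proof of the second bound.
Neither hypothesis implies an LCLT, as $(1+z^2)^n$ shows. For log-concave
coefficients Bender \cite{Bender} deduced the LCLT from the CLT, and
Canfield's quantitative version \cite{Canfield} turns an error
$O(\sigma^{-1})$ in the CLT into $\Err=O(\sigma^{-3/2})$. Godsil
\cite{Godsil} treated matchings in this way. Another route, taken for the
hard-core model by Jain, Perkins, Sah and Sawhney \cite{JPSS}, uses
conditional independence in a graph of bounded degree.

For graph-counting polynomials, both the zeros and the log-concavity have
been obstacles. The zeros are real for matchings (Heilmann and Lieb
\cite{HL}) and lie in the left half plane for unbranched subgraphs (Ruelle
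\cite{Ruelle}). Wagner \cite{Wagner} obtained a zero-free sector for all
intervals of width at most $2$, and a degree-dependent one for width $3$.
He conjectured that the coefficients are log-concave for all intervals
\cite[Conjecture 4.7]{Wagner}; we know of no earlier proof. The methods of
\cite{LPRS,Wagner} need the zeros of the one-vertex polynomials
$\sum_{j\in C(v)}\binom{d_v}{j}z^j$, where $d_v$ is the degree of $v$ in
$G$, to lie in the left half plane, and this fails for wide intervals. Chen
and Gu \cite{CG} introduced a coupling which works for
$C(v)=\{0,\dots,k_v\}$ with any $k_v$; see \cite{CCZ} for recent progress
on the associated influence bounds. For these sets Shao and Shi \cite{SS}
have recently found a zero-free neighborhood of the positive axis, which
depends on the maximum degree.

Our results are as follows. Throughout, $K$ and $c$ denote positive
absolute constants, whose values may change from line to line.

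\smallskip\noindent
1. A zero-free disc of relative radius $\delta$ gives
$\sup|F-\Phi|\le K\log(2+N/\delta\sigma^2)/\delta\sigma$. This sharpens the
logarithm in \cite{MS} and is optimal in $N$, $\sigma$ and $\delta$
jointly.

\smallskip\noindent
2. Given a fixed zero-free sector and $\sigma\to\infty$, the LCLT holds if
and only if $\sigma\sup_m|w_m-w_{m-1}|\to0$. For log-concave coefficients
and half-angle $\delta$ we have $\Err\le K/\delta\sigma^2$.

\smallskip\noindent
3. If the $C(v)$ are intervals of width at most $k$, the graph-counting
polynomial has no zeros in the sector $|\arg z|<\pi/(2k+3)$, whatever the
degrees of $G$. Its coefficients are log-concave.

\smallskip\noindent
4. Consequently, and this is our main result, $\Err\le Kk/\sigma^2$ for
every graph and every $z_0>0$. For fixed $k$ the LCLT thus holds exactly
when $\sigma\to\infty$.

\smallskip
Section~\ref{clt} contains the CLT and Section~\ref{lclt} the general local
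theorems. Section~\ref{graphs}, which is independent of these, treats the
zeros and coefficients of graph-counting polynomials. The two parts are
combined in Section~\ref{appl}.

\section{A central limit theorem}\label{clt}

We consider two alternative hypotheses on the zeros, and attach a length
$\ell$ to each.
\begin{itemize}
\item[(D)] $0<\delta\le1$, and $P(z)\ne0$ for $|z-z_0|<\delta z_0$. Here
$\ell:=\delta^{-1}\log(2+N/\delta\sigma^2)$.
\item[(S)] $0<\delta\le\pi$, and $P(z)\ne0$ for $z\ne0$, $|\arg z|<\delta$.
Here $\ell:=\delta^{-1}$.
\end{itemize}

\begin{Theorem}\label{cltthm}
Under either {\rm(D)} or {\rm(S)}, $\sup|F-\Phi|\le K\ell/\sigma$.
\end{Theorem}

\begin{Remark}
Case (S) is \cite[Theorem 1.4]{MS}. Case (D) implies
\cite[Theorem 1.2]{MS}, since the bound has content only if
$\delta\sigma\ge1$, and then $N/\delta\sigma^2\le N$. It is stronger
whenever $\log(2+N/\delta\sigma^2)=o(\log N)$.

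For optimality we use a dilated binomial, in the spirit of the examples of
\cite{MS}. Let $z_0=1$, $0<p\le1/4$,
$r=\lfloor\delta^{-1}\log((1-p)/p)\rfloor$ and $P(z)=(1-p+pz^r)^n$. The
zeros have modulus at least $e^\delta$, so (D) holds. Moreover
$N/\delta\sigma^2\asymp1/(p\log(1/p))$, so $\ell\asymp r$. As $X$ is a
multiple of $r$, we have $\sup|F-\Phi|\ge c\min\{1,\ell/\sigma\}$. The
parameters $p$ and $n$ allow $N/\delta\sigma^2$ and $\sigma/\ell$ to have
any orders of magnitude not less than $1$.
\end{Remark}

The following lemma underlies both this section and the next. Its proof
makes the reflection argument of \cite{MS,EF} quantitative and then uses
Rogosinski's coefficient bound for typically real functions. Put
$\phi(t):=\Ex[e^{it(X-\mu)}]$.

\begin{Lemma}\label{cf}
Under {\rm(D)} or {\rm(S)} there is a $T$ with $c/\ell\le T\le1$ such that,
for $|t|\le T$,
\begin{gather}
 |\phi(t)|\le e^{-\sigma^2t^2/4},\qquad
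 |\phi'(t)|\le2\sigma^2|t|\,e^{-\sigma^2t^2/4},\label{cf1}\\
 |\phi(t)-e^{-\sigma^2t^2/2}|
 \le T^{-1}\sigma^2|t|^3e^{-\sigma^2t^2/4}.\label{cf2}
\end{gather}
\end{Lemma}

\begin{proof}
Let $g(s)=\log\Ex[e^{s(X-\mu)}]$, with $g(0)=0$. This is analytic for
$|s|<\delta/2$ under (D), and for $|\im s|<\delta$ under (S). We first show
that, with $h=c/\ell$ and $c$ small,
\begin{equation}\label{typ}
 \im g'(x+ir)\ge-\sigma^2r\qquad(|x|<h,\ 0<r<h).
\end{equation}
Write $U(x,y)=\re g(x+iy)$, so that $U_y=-\im g'$. Since $p_m\ge0$, we have
$U(x,y)\le U(x,0)$. Hence the harmonic function
\[
 v(x,y):=U(x,y)-U(x,2r-y),\qquad 0\le y\le r,
\]
is nonnegative for $y=0$ and vanishes for $y=r$. Also
$v_y(x,r)=-2\im g'(x+ir)$.

Under (S), with $r<\delta/2$, $v$ tends to zero as $x\to\pm\infty$, because
$P$ is asymptotic to a monomial at $0$ and at $\infty$. The maximum
principle gives $v\ge0$, so $v_y(x,r)\le0$ and \eqref{typ} follows.

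Under (D) we have $\re g(s)\le N|s|$. The Borel--Carath\'eodory and Cauchy
inequalities then give $|g''|\le L:=KN/\delta$ for $|s|\le\delta/4$. Let
$a=\delta/8$, and take $c$ so small that $h\le a/2$. On the square
$|x|,|y|\le a$ we have $|U_y|\le L|y|$, and therefore $|v|\le2Lr(r-y)$ on
the rectangle $|x|\le a$, $0\le y\le r$. The function
\[
 b(x,y):=2Lr^2\cos\frac{\pi y}{2r}\;\frac{\cosh(\pi x/2r)}{\cosh(\pi a/2r)}
\]
is harmonic, and $\cos(\pi y/2r)\ge1-y/r$. So $v+b\ge0$ on the boundary of
the rectangle, and hence inside it. As $v+b$ vanishes for $y=r$, we get
$v_y+b_y\le0$ there. For $|x|\le a/2$ this yields
\[
 \im g'(x+ir)\ge-\frac{\pi Lr}2\,\frac{\cosh(\pi x/2r)}{\cosh(\pi a/2r)}
 \ge-\pi Lr\,e^{-\pi a/4h}.
\]
With $\Lambda=N/\delta\sigma^2$ we have
$\pi Le^{-\pi a/4h}=\pi K\sigma^2\Lambda(2+\Lambda)^{-\pi/32c}$. This is at
most $\sigma^2$ for small $c$, which proves \eqref{typ}.

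Now write $g'(s)+\sigma^2s=\sum_{j\ge1}a_js^j$. The $a_j$ are real and
$a_1=2\sigma^2$. For $0<r<h$,
\[
 a_jr^j=\frac2\pi\int_0^\pi
 \im\bigl(g'(re^{i\theta})+\sigma^2re^{i\theta}\bigr)\sin j\theta\,d\theta .
\]
The imaginary part is nonnegative by \eqref{typ}, and
$|\sin j\theta|\le j\sin\theta$. Hence $|a_j|\le2j\sigma^2h^{1-j}$. Summing
over $j\ge2$ and integrating, we find for $|s|\le h/2$ that
\[
 |g'(s)-\sigma^2s|\le12\sigma^2|s|^2/h,\qquad
 |g(s)-\sigma^2s^2/2|\le4\sigma^2|s|^3/h .
\]
Take $T=h/16$. For $s=it$ with $|t|\le T$, the last bound is at most
$\sigma^2t^2/4$. Now \eqref{cf1} and \eqref{cf2} follow from
$\phi(t)=e^{g(it)}$ and $|e^R-1|\le|R|e^{|R|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cltthm}]
Esseen's smoothing inequality \cite[Chapter XVI]{Feller} gives
\[
 \sup|F-\Phi|\le\frac1\pi\int_{-T}^T
 \frac{|\phi(t)-e^{-\sigma^2t^2/2}|}{|t|}\,dt
 +\frac{24}{\pi\sqrt{2\pi}\,\sigma T}.
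\]
By \eqref{cf2} the right side is at most $K/\sigma T$.
\end{proof}

\section{Local central limit theorems}\label{lclt}

\subsection{The general case}

A zero-free region controls averages of $w_m$ over about $\ell$ consecutive
values, and the only remaining issue is oscillation on shorter scales. (For
other ways of passing from a CLT to an LCLT by means of differences, see
\cite{RR}.) Put
\[
 q_m:=w_m-w_{m-1},\qquad \omega:=\sup_m|q_m|.
\]

\begin{Theorem}\label{general}
Under {\rm(D)} or {\rm(S)},
\[
 \omega/2-K\sigma^{-2}\le\Err\le K\ell\,(\sigma^{-2}+\omega).
\]
In particular, if $\ell$ is bounded and $\sigma\to\infty$, the LCLT holds
if and only if $\sigma\omega\to0$.
\end{Theorem}

\begin{proof}
The lower bound follows from $|\gamma'|\le K\sigma^{-2}$. For the upper
bound take $T$ from Lemma~\ref{cf}. We prove the stronger estimate
\begin{equation}\label{window}
 \Err\le\frac K{T\sigma^2}+K\Omega,\qquad
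 \Omega:=\sup_m\sum_{|j-m|\le1/T}|q_j|,
\end{equation}
which suffices because $\Omega\le3\omega/T$.

Fix a smooth function $\chi:\mathbb R\to[0,1]$ supported in $[-1,1]$ with
$\chi(0)=1$, and let $J(j)=(2\pi)^{-1}\int\chi(t/T)e^{-itj}\,dt$. Then
$\sum_jJ(j)=1$ and $|J(j)|\le KT(1+T|j|)^{-3}$. Since
$|w_m-w_{m-j}|\le(1+T|j|)\Omega$, we have $|w_m-(J*w)_m|\le K\Omega$. On
the other hand,
\[
 (J*w)_m-\gamma(m)=\frac1{2\pi}\int_{\mathbb R}
 \bigl(\chi(t/T)\phi(t)-e^{-\sigma^2t^2/2}\bigr)e^{-it(m-\mu)}\,dt .
\]
By \eqref{cf2} and $|1-\chi(t/T)|\le K|t|/T$, this is at most
$K/T\sigma^2$ in modulus.
\end{proof}

\begin{Corollary}\label{lhp}
Let $z_0=1$, suppose that the zeros $-\eta_j$ of $P$ satisfy
$\re\eta_j\ge0$, and put $W=\frac14\sum_j\re\eta_j/(1+|\eta_j|^2)$. Then
\[
 \Err\le K\bigl(\sigma^{-2}+\sigma^{-1}e^{-W/2}\bigr).
\]
\end{Corollary}

Thus $W\to\infty$ suffices for the LCLT, whereas \cite[Theorem 3.7]{LPRS}
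needs $W$ to be at least of order $\sigma^{4/3}\log\sigma$. In this special
case $X$ is a sum of independent bounded variables, as observed in
\cite{LPRS}, and the computation below is of a classical kind; compare
\cite{DH}.

\begin{proof}
Each real zero, and each conjugate pair, gives a factor $b_0+b_1z+b_2z^2$
of $P(z)/P(1)$ with $b_i\ge0$ and $\sum b_i=1$. Its variance is
$v=b_1(1-b_1)+4b_0b_2$, and
\[
 |b_0+b_1e^{it}+b_2e^{2it}|^2=1-v\sin^2t-b_1(1-b_1)(1-\cos t)^2 .
\]
Here $b_1(1-b_1)$ equals $\eta/(1+\eta)^2$ for a real zero and
$2(1+|\eta|^2)\re\eta/|1+\eta|^4$ for a pair. Since
$|1+\eta|^2\le2(1+|\eta|^2)$, these numbers sum to at least $W$. Hence
$|\phi(t)|^2\le\exp(-\sigma^2\sin^2t-W(1-\cos t)^2)$. Splitting the
following integral at $|t|=\pi/2$, we get
\[
 \omega\le\frac1{2\pi}\int_{-\pi}^\pi|t\,\phi(t)|\,dt
 \le K\bigl(\sigma^{-2}+\sigma^{-1}e^{-W/2}\bigr).
\]
Now apply Theorem~\ref{general}, using (S) with $\delta=\pi/2$.
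\end{proof}

\subsection{The log-concave case}

We call a nonnegative sequence $(a_m)_{m\in\Z}$ \emph{log-concave} if its
support is an interval and $a_m^2\ge a_{m-1}a_{m+1}$ for all $m$.
Equivalently, $a_ia_j\ge a_{i-1}a_{j+1}$ whenever $i\le j$. The second form
shows that the property survives pointwise limits.

\begin{Theorem}\label{lcthm}
If $(p_m)$ is log-concave and {\rm(D)} or {\rm(S)} holds, then
$\Err\le K\ell/\sigma^2$.
\end{Theorem}

\begin{proof}
Let $w_*=w_{m_0}$ be the largest of the $w_m$, and let
$n=\lceil2/w_*\rceil$. Unimodality gives $w_{m_0\pm n}\le1/(n+1)\le w_*/2$,
so by log-concavity $w_{m_0\pm j}\le w_*2^{-j/n}$ for $j\ge n$. Therefore
\begin{equation}\label{mode}
 \sigma^2+(\mu-m_0)^2=\Ex[(X-m_0)^2]\le Kw_*n^3\le K/w_*^2 .
\end{equation}
In particular $w_*\le K/\sigma$, and so $\Err\le K/\sigma$. We may thus
assume that $\sigma/\ell$, and with it $\sigma$, exceeds a large absolute
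constant. Chebyshev's inequality then gives $w_*\ge c/\sigma$, and
\eqref{mode} gives $|\mu-m_0|\le K\sigma$. By \eqref{window} it remains to
show that $\Omega\le K/T\sigma^2$.

Suppose first that $|j-m_0|\le\sigma$. By Theorem~\ref{cltthm}, each of the
two intervals $m_0\pm[3\sigma,4\sigma]$ has probability at least $c$, so
each contains a point at which $w\ge c/\sigma$. Since $w_*\le K/\sigma$,
concavity of $\log w$ implies $|\log(w_j/w_{j-1})|\le K/\sigma$. Hence
\begin{equation}\label{bulk}
 |q_j|\le K/\sigma^2\qquad(|j-m_0|\le\sigma).
\end{equation}

For the other $j$ we use the nonnegative sequence
$\nu_j:=(m_0+\frac12-j)q_j$, as in Khinchine's representation of unimodal
laws. Put
\[
 \psi(t):=\sum_jq_je^{it(j-m_0-1/2)}
 =-2i\sin(t/2)\,e^{it(\mu-m_0)}\phi(t).
\]
Then $|\sum_j\nu_je^{itj}|=|\psi'(t)|$. By \eqref{cf1},
\[
 |\psi'(t)|\le K(1+\sigma|t|+\sigma^2t^2)e^{-\sigma^2t^2/4}
 \qquad(|t|\le T).
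\]
The Fej\'er kernel $\int_{-1}^1(1-|s|)e^{isy}\,ds$ is nonnegative, and is
at least $1/2$ for $|y|\le1$. Evaluating it at $y=T(j-m)$ and summing
against $\nu_j$, we obtain for every $m$
\[
 \sum_{|j-m|\le1/T}\nu_j\le\frac2T\int_{-T}^T|\psi'(t)|\,dt
 \le\frac K{T\sigma}.
\]
For $|j-m_0|>\sigma$ we have $|q_j|\le2\nu_j/\sigma$. Together with
\eqref{bulk}, this gives $\Omega\le K/T\sigma^2$.
\end{proof}

\section{Graph-counting polynomials}\label{graphs}

Let $G=(V,E)$ be a finite graph without loops; multiple edges are allowed.
Our inductions are most naturally carried out with weights. Give each edge
a weight $\lambda_e>0$, and each vertex a log-concave sequence
$f_v:\Z\to[0,\infty)$ whose support is a finite nonempty interval $C(v)$.
Define
\begin{equation}\label{PG}
 P(z)=\sum_{M\subset E}z^{|M|}\prod_{e\in M}\lambda_e
 \prod_{v\in V}f_v(d_M(v)),
\end{equation}
and assume that $P\not\equiv0$. We recover the graph-counting polynomial
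when $\lambda_e=1$ and $f_v$ is the indicator of $C(v)$.

\begin{Theorem}\label{zeros}
Let $k\ge2$, and suppose that every $C(v)$ has width at most $k$. Then
$P(z)\ne0$ whenever $z\ne0$ and $|\arg z|<\pi/(2k+3)$.
\end{Theorem}

\begin{Theorem}\label{logconc}
The coefficients of $P$ form a log-concave sequence, whatever the widths of
the $C(v)$.
\end{Theorem}

\begin{Remark}
(a) For widths at most $1$ the zeros are real and nonpositive by
\cite[Example 4.2]{Wagner}, for unweighted vertices; this is why we take
$k\ge2$.

(b) A loop at $u$ may be replaced by a triangle $uvv'$ with two new
vertices and $C(v)=C(v')=\{1\}$. An admissible subgraph then contains
either $vv'$ alone or both $uv$ and $uv'$, so the graph-counting polynomial
is multiplied by $z$. Both theorems thus extend to graphs with loops, and
Theorem~\ref{logconc} proves \cite[Conjecture 4.7]{Wagner} in full.

(c) Both proofs take an idea from the coupling of Chen and Gu \cite{CG}.
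They compare two systems whose weights differ by a shift at one vertex,
choose an edge there which is at least as likely to be occupied in the
unshifted system, and split into three cases according to its state. The
identity \eqref{Deltasum} below is also theirs, for positive weights. What
is added here is a substitute for this choice of edge when the weights are
complex (Lemma~\ref{angle}), and an induction which keeps track of the
total number of edges.
\end{Remark}

For $a\in\Z^V$ and $M\subset E$ put
\[
 \rho_a(M):=\prod_{e\in M}\lambda_e\prod_{v\in V}f_v(d_M(v)+a_v).
\]
Let $\one_u\in\Z^V$ be the unit vector at $u$, and let
$\|a\|=\sum_v|a_v|$. If $e\notin M$ has ends $u$ and $v$, then
\begin{equation}\label{addedge}
 \rho_a(M\cup\{e\})=\lambda_e\,\rho_{a+\one_u+\one_v}(M).
\end{equation}

\subsection{The location of the zeros}

Let $S(\alpha):=\{z\ne0:|\arg z|\le\alpha\}\cup\{0\}$. The next lemma
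describes what must happen if the ratio of two sums leaves a sector which
contains three of the four ratios of their terms.

\begin{Lemma}\label{angle}
Let $\alpha,\beta>0$ with $\alpha+\beta<\pi/2$. Let $A=A_0+A_1$ and
$B=B_0+B_1$ be nonzero complex numbers such that
\[
 A_0\bar B_0,\ A_1\bar B_1,\ A_1\bar B_0\in S(\alpha),\qquad
 A_1\bar A_0,\ B_1\bar B_0\in S(\beta).
\]
If $A/B\notin S(\alpha)$, then $B_1/B-A_1/A$ is a nonzero element of
$S(3\beta)$.
\end{Lemma}

\begin{proof}
If $A_1=B_0=0$, the number in question is $1$. Otherwise one of the first
three products is nonzero. Each nonzero $A_i$ makes an angle at most
$\beta$ with $A$, and likewise for $B$, so $|\arg(A/B)|\le\alpha+2\beta$.
Conjugating everything if necessary, we may assume $\arg(A/B)<-\alpha$.

Multiply $A_0$ and $A_1$ by $e^{i\alpha}$, which does not change
$B_1/B-A_1/A$. Now $R:=A/B$ has argument in $[-2\beta,0)$, and each of the
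first three products vanishes or has argument in $[0,2\alpha]$. Expanding
$\im(A\bar B)<0$, we find
\begin{equation}\label{neg}
 \im(A_0\bar B_1)<0 .
\end{equation}
In particular $A_0,B_1\ne0$. Put $\eta=(A_0B_1-A_1B_0)/B^2$, so that
$B_1/B-A_1/A=\eta/R$. It suffices to show that $\eta$ is a nonzero element
of $S(\beta)$.

If $B_0=0$, then $A_1\ne0$, and $\eta=A_0/B_1=(A_0/A_1)(A_1/B_1)$ has
argument in $[-\beta,2\alpha+\beta]$. By \eqref{neg} the argument lies in
$[-\beta,0)$.

If $B_0\ne0$, then $\arg(B_1/B_0)>0$. Otherwise
$A_0/B_1=(A_0/B_0)(B_0/B_1)$ would have argument in $[0,2\alpha+\beta]$,
contrary to \eqref{neg}. So $\theta_i:=\arg(B_i/B)$ satisfy
$-\beta<\theta_0<0<\theta_1<\beta$. The identities
\[
 R=\frac{A_0}{B_0}-\frac{\eta}{B_0/B}=\frac{A_1}{B_1}+\frac{\eta}{B_1/B},
\]
together with $\im R<0\le\im(A_i/B_i)$, give
$\im(\eta e^{-i\theta_0})>0>\im(\eta e^{-i\theta_1})$. Hence $\eta\ne0$ and
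$\theta_0<\arg\eta<\theta_1$.
\end{proof}

Fix $0<\tau<\pi/(4k+6)$ and nonzero numbers $x_v\in S(\tau)$, $v\in V$. For
$H\subset E$ define
\[
 Z_H(a):=\sum_{M\subset H}\rho_a(M)\prod_{v\in V}x_v^{d_M(v)+a_v}.
\]
We call $a$ \emph{feasible} for $H$ if $\rho_a(M)>0$ for some $M\subset H$.
If $a$ is not feasible, then $Z_H(a)=0$. Theorem~\ref{zeros} follows from
the next proposition, since $Z_E(0)=P(z)$ when every $x_v$ equals
$z^{1/2}$.

\begin{Proposition}\label{key}
Let all the $C(v)$ have width at most $k$, where $k\ge2$, and let $a,b$ be
feasible for $H$. Then $Z_H(a)\ne0$, and
\begin{equation}\label{lip}
 Z_H(a)/Z_H(b)\in S(n\tau)\qquad\text{if } n:=\|a-b\|\le k .
\end{equation}
\end{Proposition}

\begin{proof}
We use induction on $|H|$, simultaneously for all families $(f_v)$ of width
at most $k$. For $H=\emptyset$ the assertion is clear, because
$Z_\emptyset(a)$ is a positive multiple of $\prod_vx_v^{a_v}$. Let
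$H\ne\emptyset$.

\smallskip\noindent
\emph{Step 1: nonvanishing.} For $e\in H$ with ends $u,v$,
\eqref{addedge} gives
\begin{equation}\label{rec}
 Z_H(a)=Z_{H\setminus e}(a)+\lambda_eZ_{H\setminus e}(a+\one_u+\one_v).
\end{equation}
By induction, at least one term is nonzero, and if both are, the angle
between them is at most $2\tau$. So $Z_H(a)\ne0$.

\smallskip\noindent
\emph{Step 2: a consequence of the failure of \eqref{lip}.} Let $a\ne b$
and $n\le k$. Interchanging $a$ and $b$ if necessary, choose $u$ with
$b_u>a_u$. Write $A=Z_H(a)$ and $B=Z_H(b)$. For an edge $e\in H$ at $u$,
let $A=A_0^e+A_1^e$ and $B=B_0^e+B_1^e$ be the decompositions \eqref{rec},
and put
\[
 \Delta:=\sum_{e\in H,\ e\ni u}\Bigl(\frac{A_1^e}A-\frac{B_1^e}B\Bigr).
\]
Thus $\Delta$ is the mean of $d_M(u)$ under the normalized complex weights
which make up $A$, minus its mean under those which make up $B$.

Since $b_u>a_u$, we have $\|a+\one_u+\one_v-b\|\le n$ for every $v$. By
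induction, the hypotheses of Lemma~\ref{angle} therefore hold for each such
edge, with $\alpha=n\tau$ and $\beta=2\tau$. As $6\tau<\pi/2$, we may sum
its conclusion over $e$ to obtain:
\begin{itemize}
\item[$(*)$] If $u$ is not isolated in $H$ and \eqref{lip} fails, then
$-\Delta$ is a nonzero element of $S(6\tau)$.
\end{itemize}

\noindent
\emph{Step 3: rigid pairs.} Call $a,b$ \emph{adjacent} if no feasible
$a'\ne a,b$ satisfies $\|a-a'\|+\|a'-b\|=n$. By the triangle inequality for
angles, it suffices to prove \eqref{lip} for adjacent pairs.

Suppose that $a,b$ are adjacent and $n\ge2$. Then neither $a+\one_u$ nor
$b-\one_u$ is feasible. Since $C(u)$ is an interval, for $M\subset H$ we
have
\begin{align*}
 \rho_a(M)>0&\ \Longrightarrow\ d_M(u)+a_u=\max C(u),\\
 \rho_b(M)>0&\ \Longrightarrow\ d_M(u)+b_u=\min C(u).
\end{align*}
The same implications hold trivially if $n=1$ and $C(u)$ is a single point.
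In both situations
\[
 \Delta=\max C(u)-\min C(u)+b_u-a_u\ge1 .
\]
So $u$ is not isolated, and $(*)$ proves \eqref{lip}.

In particular, \eqref{lip} is now proved for $H$ whenever $C(u)$ is a
single point and $a,b$ differ only at $u$, since such a pair is joined by a
chain of adjacent pairs of the kinds just treated.

\smallskip\noindent
\emph{Step 4: the case $b=a+\one_u$.} If $u$ is isolated in $H$, then $A/B$
is a positive multiple of $x_u^{-1}$, and we are done. Otherwise let $Y_j$
be the value of $Z_H(a)$ after $f_u$ is replaced by the indicator of
$\{0\}$ and $a_u$ by $-j$. This is the sum over those $M$ with $d_M(u)=j$,
with the factors belonging to $u$ omitted. Put $U_j=x_u^jY_j$ and
$h(j)=f_u(j+a_u)$. The last assertion of Step~3, applied to the $Y_j$,
gives
\begin{equation}\label{UU}
 U_j\bar U_i\in S(2k\tau)\qquad\text{for }|i-j|\le k .
\end{equation}
Up to powers of $x_u$, $A$ and $B$ equal $A':=\sum_jh(j)U_j$ and
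$B':=\sum_ih(i+1)U_i$. Consequently
\begin{equation}\label{Deltasum}
 \Delta=\frac1{A'B'}\sum_{i<j}(j-i)
 \bigl[h(j)h(i+1)-h(i)h(j+1)\bigr]U_iU_j .
\end{equation}
Each bracket is nonnegative by log-concavity, and can be positive only if
$h(j)>0$ and $h(i+1)>0$.

By \eqref{UU} and $2k\tau<\pi/2$, the $U_j$ with $h(j)>0$ lie in a sector
of opening at most $2k\tau$, which then also contains $A'$. Similarly, the
$U_i$ with $h(i+1)>0$ lie in such a sector together with $B'$. The product
of these two sectors has opening at most $4k\tau<\pi$. It is therefore
convex, and contains both the sum in \eqref{Deltasum} and $A'B'$. Thus
$\Delta\in S(4k\tau)$. Since $4k\tau+6\tau<\pi$, $-\Delta$ cannot be a
nonzero element of $S(6\tau)$, and $(*)$ proves \eqref{lip}.
\end{proof}

\subsection{Log-concavity}

\begin{proof}[Proof of Theorem~\ref{logconc}]
Extend each $f_v$ beyond the two ends of $C(v)$ by geometric tails of small
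ratio $\varepsilon$. The result is log-concave and strictly positive, and
tends to $f_v$ as $\varepsilon\to0$. So it suffices to treat log-concave
sequences $f_v$ which are positive on all of $\Z$.

For $H\subset E$ and $0\le m<|H|$, let $\nu_{a,m}$ be the probability
measure proportional to $\rho_a$ on the sets $M\subset H$ with
$|M|\in\{m,m+1\}$. Put $t_H(a,m)=\nu_{a,m}\{|M|=m+1\}$. We also set
$t_H(a,m)=1$ for $m<0$ and $t_H(a,m)=0$ for $m\ge|H|$. We claim that, for
all $a$, $u$ and $m$,
\begin{align}
 t_H(a+\one_u,m)&\le t_H(a,m),\label{I}\\
 t_H(a,m+1)&\le t_H(a+\one_u,m).\label{II}
\end{align}
Together these show that $t_E(0,m)=p_{m+1}/(p_m+p_{m+1})$ is nonincreasing
in $m$, which is the theorem.

We prove the claim by induction on $|H|$, simultaneously for all positive
log-concave $(f_v)$. Inequality \eqref{I} is trivial unless $0\le m<|H|$,
and \eqref{II} is trivial unless $0\le m<|H|-1$; in particular both hold
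for $H=\emptyset$. Let $m$ lie in the relevant range, put $b=a+\one_u$, and
suppose first that $u$ is not isolated in $H$. We compare $\nu_{a,m'}$ with
$\nu_{b,m}$, where $m'=m$ for \eqref{I} and $m'=m+1$ for \eqref{II}. We
will show below that
\begin{equation}\label{means}
 \Ex_{\nu_{a,m'}}[d_M(u)]\ge\Ex_{\nu_{b,m}}[d_M(u)].
\end{equation}

Given \eqref{means}, there is an edge $e\in H$, with ends $u$ and $v$,
whose occupation probabilities $\pi_A$ and $\pi_B$ under these two measures
satisfy $\pi_A\ge\pi_B$. Put
\begin{align*}
 A_1&=t_{H\setminus e}(b+\one_v,m'-1),& A_0&=t_{H\setminus e}(a,m'),\\
 B_1&=t_{H\setminus e}(b+\one_u+\one_v,m-1),& B_0&=t_{H\setminus e}(b,m).
\end{align*}
Conditioning on the state of $e$ and using \eqref{addedge}, we get
$t_H(a,m')=\pi_AA_1+(1-\pi_A)A_0$ and $t_H(b,m)=\pi_BB_1+(1-\pi_B)B_0$.
Hence
\begin{multline*}
 t_H(a,m')-t_H(b,m)=\pi_B(A_1-B_1)+(1-\pi_A)(A_0-B_0)\\
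 +(\pi_A-\pi_B)(A_1-B_0).
\end{multline*}
If $m'=m$, the three differences $A_1-B_1$, $A_0-B_0$, $A_1-B_0$ are
nonnegative, by \eqref{I}, \eqref{I} and \eqref{II} respectively, applied
to $H\setminus e$. If $m'=m+1$ they are nonpositive, by \eqref{II},
\eqref{II} and \eqref{I}. So \eqref{means} implies the desired inequality
in each case.

For $m'=m$, the density of $\nu_{b,m}$ with respect to $\nu_{a,m}$ is
proportional to $f_u(d_M(u)+a_u+1)/f_u(d_M(u)+a_u)$. This is a
nonincreasing function of $d_M(u)$, so \eqref{means} holds. Thus \eqref{I}
is proved for $H$, for all positive log-concave $(f_v)$.

For $m'=m+1$, let $y_{j,m}$ be the sum of $\rho_a(M)$ over $M\subset H$
with $|M|=m$ and $d_M(u)=j$, with the factor $f_u$ omitted. Apply \eqref{I}
for $H$ with $f_u(i)$ replaced by $\varepsilon^{|i-a_u-j-1|}$, clear
denominators, and let $\varepsilon\to0$. This gives
\[
 y_{j,m+1}\,y_{j+1,m}\le y_{j+1,m+1}\,y_{j,m}\qquad(0\le m<|H|).
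\]
If $d$ is the degree of $u$ in $H$, then $y_{j,m}>0$ exactly when
$\max\{0,m-|H|+d\}\le j\le\min\{m,d\}$, and both endpoints are
nondecreasing in $m$. Hence $y_{j,m+1}/y_{j,m}\in[0,\infty]$ is
nondecreasing in $j$ on the union of the two supports. It follows that the
mean $D_m$ of $d_M(u)$, under the weights $\rho_a$ conditioned on $|M|=m$,
is nondecreasing in $m$. Therefore
\[
 \Ex_{\nu_{a,m+1}}[d_M(u)]\ge D_{m+1}\ge\Ex_{\nu_{a,m}}[d_M(u)]
 \ge\Ex_{\nu_{b,m}}[d_M(u)],
\]
which is \eqref{means}. This proves \eqref{II}.

Finally, if $u$ is isolated in $H$ then $t_H(b,m)=t_H(a,m)$. So \eqref{I}
is an equality, and \eqref{II} follows by combining the two inequalities at
any vertex which is not isolated.
\end{proof}

\section{Limit theorems for graph-counting polynomials}\label{appl}

\begin{Theorem}\label{main}
Let $G$ be any finite graph, let $k\ge1$, and let each $C(v)$ be an
interval of width at most $k$. Let $P$ be the graph-counting polynomial or,
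more generally, a polynomial \eqref{PG}. Then for every $z_0>0$, provided
that $\sigma>0$,
\[
 \sup|F-\Phi|\le\frac{Kk}\sigma,\qquad
 \sup_m\left|\Prob\{X=m\}
 -\frac{e^{-(m-\mu)^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma}\right|
 \le\frac{Kk}{\sigma^2},
\]
where $K$ is an absolute constant. In particular, in a family with bounded
$k$, the CLT and the LCLT are each equivalent to $\sigma\to\infty$.
\end{Theorem}

\begin{proof}
By Theorem~\ref{zeros}, applied with $\max\{k,2\}$ in place of $k$,
hypothesis (S) holds with $\ell\le7k/\pi$. By Theorem~\ref{logconc} the
coefficients are log-concave. Now apply Theorems~\ref{cltthm}
and~\ref{lcthm}.
\end{proof}

\begin{Example}
Let $C(v)=\{0,\dots,k_v\}$ with $1\le k_v\le k$, let $z_0=1$, and let
$d\ge1$ be the maximum degree of $G$. We claim that $\sigma^2\ge|E|/4d^2$.
It follows that
\begin{equation}\label{explicit}
 \Err\le Kk\,d^2/|E|,
\end{equation}
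and that the LCLT holds whenever $kd=o(|E|^{1/2})$. For comparison,
\cite[Theorem 5.2]{LPRS} treats $k=2$ with the error $O(d^5/|E|)$, under a
growth condition for which $|E|\ge150\,d^{15}\log^3|V|$ is the sufficient
criterion given there.

The claim is proved by Ginibre's argument \cite{Ginibre}, as used in
\cite[Section 6]{LPRS}. Here $M$ is uniformly distributed over the
admissible subgraphs. Let $r(M)$ be the number of edges $e\notin M$ for
which $M\cup\{e\}$ is admissible. Subsets of admissible sets are
admissible, so for any function $h$,
\[
 \Ex\Bigl[\sum_eh(M\cup\{e\})\Bigr]=\Ex[X\,h(M)],
\]
the sum being over these $r(M)$ edges. The choices $h=1$ and $h=X-1$ give
$\Ex[r]=\mu$ and $\Cov(r,X)=\sigma^2-\mu$. Adding one edge lowers $r$ by at
most $2d-1$, so the choice $h=r$ gives $\Var(r)\le\sigma^2+(2d-2)\mu$. The
Cauchy--Schwarz inequality now reads
\[
 (\sigma^2-\mu)^2\le\sigma^2\bigl(\sigma^2+(2d-2)\mu\bigr),
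\]
that is, $\sigma^2\ge\mu/2d$. Finally, $|E|\le r+(2d-1)X$, and taking
expectations gives $\mu\ge|E|/2d$. This proves the claim.
\end{Example}

\begin{Example}
The dependence on $k$ in Theorems~\ref{zeros} and~\ref{main} has the
correct order. Take a star with $2n+k$ edges, with $C(v)=\{n,\dots,n+k\}$
at the center and $C(v)=\{0,1\}$ at the leaves. As $n\to\infty$,
\[
 \binom{2n+k}n^{-1}z^{-n}P(z)\longrightarrow1+z+\dots+z^k,
\]
so $P$ has zeros approaching $e^{\pm2\pi i/(k+1)}$. At $z_0=1$ the variable
$X-n$ becomes uniform on $\{0,\dots,k\}$, and for large $n$ we have
$\Err\ge\gamma(n-1)\ge c/k\asymp k/\sigma^2$.

The power of $\sigma$ is also optimal. For matchings in a graph of disjoint
edges at $z_0=2$, $X$ is binomial with nonzero third cumulant, and its
Edgeworth expansion gives $\Err\asymp\sigma^{-2}$. Lastly, gaps in the sets
$C(v)$ cannot be allowed: $n$ disjoint double edges with $C(v)=\{0,2\}$
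give $P(z)=(1+z^2)^n$, for which the LCLT fails.
\end{Example}

\end{document}
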